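\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dred}{\delta^{\mathrm{red}}}

\numberwithin{equation}{section}

\title{Optimal coercivity of the K-energy and holomorphic vector fields}
\author{Claude}
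\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reduced analytic stability threshold of a K\"ahler-Einstein Fano manifold with infinite automorphism group is at most $2$. Equality holds exactly for the products $\bP^1\times Z$ with $\delta(Z)\ge 2$. We also show that the threshold is at most $1+C/\sqrt r$, where $r$ is the rank of the automorphism group and $C$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K\"ahler-Einstein Fano manifold and let $G=\Aut^0(X)$. Tian's properness conjecture, in the form proved by Darvas and Rubinstein \cite{DR17}, says that the Mabuchi K-energy $M$ is coercive modulo $G$. In other words, there are constants $\gamma>1$ and $C$ such that
\begin{equation}\label{eq:coercive}
M(\omega')\ge(\gamma-1)\inf_{g\in G}(I-J)(g^*\omega')-C
\end{equation}
for all K\"ahler forms $\omega'\in c_1(X)$, where $I$ and $J$ are Aubin's functionals. We denote the supremum of all such $\gamma$ by $\dred(X)$. This is the reduced analytic stability threshold studied by Andreasson, Berman and Svensson \cite{ABS25} in connection with Gibbs polystability. It should not be confused with the valuative reduced $\delta$-invariant of \cite{XZ20}.

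When $G$ is trivial, the optimal constant is well understood: by a theorem of Zhang \cite{Zha24}, it is the algebraic stability threshold $\delta(X)$ of \cite{FO18,BJ20}. When $X$ has holomorphic vector fields, $\delta(X)=1$ carries no information, and the proof in \cite{DR17} gives no explicit value. The basic example is $\dred(\bP^1)=2$. This is a form of Aubin's discovery \cite{Aub79} that the Moser-Trudinger exponent on the sphere doubles when the center of mass vanishes. Sharper statements, and the case of log Fano curves, can be found in \cite{ABS25}.

One may then ask how large the optimal constant can be in the presence of vector fields, and which manifolds are extremal. Our main result answers both questions in every dimension.

\begin{thm}[=Theorems \ref{thm:two} and \ref{thm:equality}]\label{main:two}
Let $X$ be a K\"ahler-Einstein Fano manifold with infinite automorphism group. Then
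\[
\dred(X)\le 2.
\]
Equality holds if and only if $X\cong\bP^1\times Z$, where $Z$ is a point or a Fano manifold with $\delta(Z)\ge2$.
\end{thm}

Thus Aubin's factor $2$ is a universal bound. The assumption on the automorphism group is necessary, since del Pezzo surfaces of degree one have $\delta\ge\frac{15}{7}$ \cite[Section 2]{ACC23}. In dimension at most three, the extremal manifolds are $\bP^1$ and the products of $\bP^1$ with these surfaces (Corollary \ref{cor:threefolds}).

The bound improves as the group grows, independently of the dimension of $X$.

\begin{thm}[=Theorem \ref{thm:rank}]\label{main:rank}
There is an absolute constant $C$ with the following property. If $X$ is a K\"ahler-Einstein Fano manifold and $\Aut^0(X)$ has rank $r\ge1$, then
\[
\dred(X)\le 1+\frac{C}{\sqrt r}.
\]
\end{thm}

We do not know whether the order $r^{-1/2}$ is optimal. To treat the equality case of Theorem \ref{main:two} we prove the following product formula. It is an analogue for $\dred$ of Zhuang's formula $\delta(X_1\times X_2)=\min\{\delta(X_1),\delta(X_2)\}$ \cite{Zhu20}.

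\begin{thm}[=Theorem \ref{thm:product}]\label{main:product}
Let $X_1,X_2$ be K\"ahler-Einstein Fano manifolds. Then
\[
\dred(X_1\times X_2)\le\min\{\dred(X_1),\dred(X_2)\},
\]
and equality holds if $\Aut(X_2)$ is finite.
\end{thm}

Without the last assumption, equality already fails for $\bP^1\times\bP^1$ (Example \ref{ex:quadric}).

We now describe the proofs. The classical example showing that Aubin's exponent is sharp consists of two bubbles at antipodal points. We generalize it by taking convex combinations of the volume forms of several K\"ahler-Einstein metrics, all in one orbit of a maximal torus. If the masses balance in the moment polytope, the resulting metric minimizes $I-J$ in its $G$-orbit. The K\"ahler-Einstein metrics involved define norms on $H^0(X,-kK_X)$ that are diagonal in a single basis. This allows us to bound the K-energy of the combination by an integral against the Duistermaat-Heckman measure (Theorem \ref{thm:polytope}).

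The upper bounds then become problems in convex geometry. For Theorem \ref{main:two} we place the masses at the ends of an affine diameter of the polytope and prove a sharp inequality for log-concave densities on an interval. Its equality case forces a Duistermaat-Heckman measure to be uniform, and this splits off a factor $\bP^1$. For Theorem \ref{main:rank} we use a longest centrally symmetric chord, whose length is estimated by the solution of the slicing problem \cite{KL25}.

Section \ref{sec:prelim} collects the background. Section \ref{sec:mixtures} proves the bound in terms of the moment polytope, and Section \ref{sec:bounds} deduces the two upper bounds from it. Products and the equality case are treated in Section \ref{sec:products}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $X$ is a complex Fano manifold of dimension $n$ with a K\"ahler-Einstein form $\omega\in c_1(X)$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $dV=\omega^n/\int_X\omega^n$. The volume form $dV$ defines a Hermitian metric $|\cdot|$ on $-K_X$ with curvature $\omega$. The form $\omega$ is unique up to $G$ by the Bando-Mabuchi theorem, so $\dred(X)$ does not depend on its choice. On a product we use the product metric.

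Let $\cV$ be the set of probability measures on $X$ with smooth positive density. By the Calabi-Yau theorem, taking the normalized volume form is a $G$-equivariant bijection from the K\"ahler forms in $c_1(X)$ onto $\cV$.

For a polytope $P$ in a real vector space and a point $y\in P$, the normal cone $N_P(y)$ is the set of linear forms whose maximum on $P$ is attained at $y$.

\subsection{Energy and entropy}

We refer to \cite{BBGZ13} for the following notions. The Monge-Amp\`ere energy of a bounded $\omega$-psh function is
\[
E(\varphi)=\frac{1}{(n+1)\int_X\omega^n}\sum_{j=0}^n\int_X\varphi\,(\omega+dd^c\varphi)^j\wedge\omega^{n-j}.
\]
For $\mu\in\cV$ we set
\[
E^*(\mu)=\sup_\varphi\Big(E(\varphi)-\int_X\varphi\,d\mu\Big),\qquad
\Ent(\mu)=\int_X\log\frac{d\mu}{dV}\,d\mu,
\]
where the supremum is over bounded $\omega$-psh functions. It is attained at a potential of the K\"ahler form $\omega'$ corresponding to $\mu$, and
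\[
(I-J)(\omega')=E^*(\mu),\qquad M(\omega')=\Ent(\mu)-E^*(\mu).
\]
Since $X$ is K\"ahler-Einstein, $M$ is nonnegative and $G$-invariant.

\begin{thm}[\cite{Zha24}]\label{thm:zhang}
The stability threshold $\delta(X)$ is the supremum of all $\gamma$ for which $\Ent-\gamma E^*$ is bounded below on $\cV$. In particular, $\dred(X)=\delta(X)$ if $\Aut(X)$ is finite.
\end{thm}

We will compute energies with determinants. Let $s_1,\dots,s_N$ be an $L^2(dV)$-orthonormal basis of $H^0(X,-kK_X)$. For a continuous function $u$ on $X$, put
\[
\cD_k(u)=-\frac1{kN}\log\sup_{x_1,\dots,x_N\in X}\Big(|\det(s_a(x_i))|^2\,e^{-k\sum_iu(x_i)}\Big).
\]
Let $\env(u)$ be the largest $\omega$-psh function that is at most $u$.

\begin{thm}[{\cite[Theorem A and Corollary A]{BB10}}]\label{thm:BB}
For every continuous function $u$ we have $\lim_{k\to\infty}\cD_k(u)=E(\env(u))$.
\end{thm}

Note that $|\cD_k(u)-\cD_k(u')|\le\sup|u-u'|$. Hence the convergence is uniform on compact subsets of $C^0(X)$.

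\subsection{Balanced measures}

Let $K\subseteq G$ be the subgroup preserving $\omega$, with Lie algebra $\fk$. By Matsushima's theorem, $G$ is the complexification of $K$. Thus every element of $G$ has the form $\kappa g_\xi$, where $\kappa\in K$, $\xi\in\fk$ and $g_\xi=\exp(i\xi)$. Define a function $\psi_g$ by
\[
g^*dV=e^{-\psi_g}dV,
\]
and abbreviate $\psi_\xi=\psi_{g_\xi}$. Then $g^*\omega=\omega+dd^c\psi_g$ and $\psi_{gg'}=\psi_g\circ g'+\psi_{g'}$. In particular $\psi_{\kappa g_\xi}=\psi_\xi$. A change of variables gives
\begin{equation}\label{eq:ent}
\Ent(g_*\mu)=\Ent(\mu)+\int_X\psi_g\,d\mu.
\end{equation}

Let $h_\xi=\frac{d}{ds}\big|_{s=0}\psi_{s\xi}$. Up to a universal factor, this is the Hamiltonian of $\xi$, normalized by $\int h_\xi\,dV=0$. The flow $g_{s\xi}$ is the upward gradient flow of a positive multiple of $h_\xi$, and
\[
\frac d{ds}\psi_{s\xi}=h_\xi\circ g_{s\xi}.
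\]
Hence $\psi_{s\xi}$ is convex in $s$. The function $h_\xi$ is Morse-Bott with even indices, so almost every point flows to the locus where $h_\xi$ is maximal. It follows that
\begin{equation}\label{eq:slope}
\lim_{s\to+\infty}\frac1s\int_X\psi_{s\xi}\,d\mu=\max_Xh_\xi\qquad\text{for all }\mu\in\cV.
\end{equation}

\begin{defn}
A measure $\mu\in\cV$ is \emph{balanced} if $\int h_\xi\,d\mu=0$ for all $\xi\in\fk$. A number $\gamma\ge1$ is \emph{admissible} if $\Ent-\gamma E^*$ is bounded below on the balanced measures.
\end{defn}

The next lemma relates coercivity modulo $G$ to the moment constraint used in \cite{ABS25}. Its proof is the usual Kempf-Ness argument.

\begin{lem}\label{lem:balanced}
A number $\gamma\ge1$ is admissible if and only if \eqref{eq:coercive} holds for some $C$. In particular, $\dred(X)$ is the supremum of the admissible numbers.
\end{lem}

\begin{proof}
As $M$ is $G$-invariant, it suffices to show that $E^*$ attains its minimum on each $G$-orbit in $\cV$, and that the minimizers are exactly the balanced measures. On an orbit, $E^*$ and $\Ent$ differ by a constant. By \eqref{eq:ent}, we therefore need to study the continuous function $F(\xi)=\int\psi_\xi\,d\mu$ on $\fk$.

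This function is convex on each line through the origin, and its derivative at the origin in the direction $\xi$ is $\int h_\xi\,d\mu$. So $\mu$ is a minimizer if and only if it is balanced. For $\xi\ne0$ we have $\max h_\xi>0$, so $F(s\xi)>0$ for large $s$ by \eqref{eq:slope}. By convexity along rays and compactness of the unit sphere, $F$ is positive outside a compact set. As $F(0)=0$, the minimum is attained.
\end{proof}

\subsection{The Duistermaat-Heckman measure}\label{sec:DH}

Assume that $G$ is nontrivial. Let $T\subseteq K$ be a maximal torus, with Lie algebra $\ft$ of dimension $r\ge1$. Define the moment map $m\colon X\to\ft^*$ by $\langle\xi,m\rangle=h_\xi$, and set
\[
P=m(X),\qquad \nu=m_*dV.
\]
Then $P$ is an $r$-dimensional polytope with rational facet normals. The Duistermaat-Heckman measure $\nu$ \cite{DH82} has support $P$ and barycenter $0$. In particular, $0$ is an interior point of $P$. By \cite{Gra96,Oko96}, the density of $\nu$ is log-concave. By Pr\'ekopa's theorem, the same holds for its image under any nonzero linear form.

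If $\mu\in\cV$ is $T$-invariant, then the linear form $\xi\mapsto\int h_\xi\,d\mu$ on $\fk$ is $T$-invariant, so it vanishes on the root spaces. Thus $\mu$ is balanced if and only if $\int m\,d\mu=0$.

Choose the orthonormal basis $s_1,\dots,s_N$ of $H^0(X,-kK_X)$ to consist of weight vectors for $T$. The definition of $\psi_g$ gives $|g_*s|^2\circ g=e^{-k\psi_g}|s|^2$ for every section $s$. Hence there are rescaled weights $w_a\in\ft^*$ such that
\begin{equation}\label{eq:weights}
|s_a|^2e^{-k\psi_{-\xi}}=e^{k\langle\xi,w_a\rangle}\,|s_a|^2\circ g_{-\xi}\qquad\text{for all }\xi\in\ft.
\end{equation}
Differentiating at a maximum point $x$ of $|s_a|$ gives $w_a=m(x)\in P$. As $k\to\infty$, the measures $\frac1N\sum_a\delta_{w_a}$ converge weakly to $\nu$. This is the algebraic description of the Duistermaat-Heckman measure, see e.g.\ \cite{Oko96}.

\section{Mixtures of K\"ahler-Einstein volume forms}\label{sec:mixtures}

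In this section and the next, $G$ is nontrivial and we keep the notation of Section \ref{sec:DH}. All our upper bounds come from the following statement.

\begin{thm}\label{thm:polytope}
Let $y_1,\dots,y_l\in P$ and $p_1,\dots,p_l>0$ satisfy $\sum p_j=1$ and $\sum p_jy_j=0$. Let $\xi_j\in N_P(y_j)$ and $c_j\in\bR$, and set
\[
A=\sum_jp_j\langle\xi_j,y_j\rangle,\qquad
B=\int_P\max_j\big(\langle\xi_j,y\rangle+c_j\big)\,d\nu(y)-\sum_jp_jc_j.
\]
Then $\gamma(A-B)\le A$ for every admissible $\gamma$.
\end{thm}

For $\xi\in\ft$ let $\mu_\xi=(g_\xi)_*dV$. This is the normalized volume form of a $T$-invariant K\"ahler-Einstein metric. By \eqref{eq:ent} and the identity $\psi_{-\xi}\circ g_\xi=-\psi_\xi$, we have
\begin{equation}\label{eq:entKE}
\Ent(\mu_\xi)=\int_X\psi_\xi\,dV=-\int_X\psi_{-\xi}\,d\mu_\xi.
\end{equation}
We first estimate the energy of a convex combination of such measures.

\begin{lem}\label{lem:mixture}
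Let $\xi_j\in\ft$ and $c_j\in\bR$, and let $p_j>0$ with $\sum p_j=1$. Define $B$ as in Theorem \ref{thm:polytope}. Set $\mu=\sum p_j\mu_{\xi_j}$ and $H=\sum p_j\Ent(\mu_{\xi_j})$. Then
\[
\Ent(\mu)\le H\qquad\text{and}\qquad E^*(\mu)\ge H-B.
\]
\end{lem}

\begin{proof}
The first inequality is the convexity of the entropy. For the second, let
\[
u=\min_j(\psi_{-\xi_j}-c_j),\qquad f(y)=\max_j(\langle\xi_j,y\rangle+c_j).
\]
Take an orthonormal basis of weight vectors $s_a$ as above. The standard bound on the Bergman kernel gives $\sup|s_a|^2\le Ck^n$. Since \eqref{eq:weights} holds for all the $\xi_j$ with the same basis, we obtain
\[
\sup_X|s_a|^2e^{-ku}=e^{kf(w_a)}\sup_X|s_a|^2\le Ck^ne^{kf(w_a)}.
\]
Expanding the determinant in the definition of $\cD_k$, we find
\[
\cD_k(u)\ge-\frac1N\sum_af(w_a)-\frac{2\log N!}{kN}-\frac{\log(Ck^n)}k.
\]
The last two terms tend to zero because $N=O(k^n)$. So Theorem \ref{thm:BB} gives $E(\env(u))\ge-\int f\,d\nu$.

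On the other hand, $\env(u)\le\psi_{-\xi_j}-c_j$ for each $j$. By \eqref{eq:entKE},
\[
\int_X\env(u)\,d\mu\le\sum_jp_j\int_X(\psi_{-\xi_j}-c_j)\,d\mu_{\xi_j}=-H-\sum_jp_jc_j.
\]
Taking $\varphi=\env(u)$ in the definition of $E^*(\mu)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
We first assume that
\begin{enumerate}
\item every $y_j$ is a vertex of $P$,
\item every vertex of $P$ occurs among the $y_j$, and
\item every $\xi_j$ lies in the interior of $N_P(y_j)$.
\end{enumerate}
Then $h_{\xi_j}$ is maximal exactly on $m^{-1}(y_j)$. Almost every point flows to this set, so
\[
y_j(s):=\int_Xm\,d\mu_{s\xi_j}\longrightarrow y_j\qquad\text{as }s\to+\infty.
\]
The $y_j$ affinely span $\ft^*$ and the $p_j$ are positive. Hence for large $s$ there are positive numbers $p_j(s)\to p_j$ with $\sum p_j(s)=1$ and $\sum p_j(s)y_j(s)=0$. The measure $\mu(s)=\sum p_j(s)\mu_{s\xi_j}$ is $T$-invariant, and it is therefore balanced.

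Apply Lemma \ref{lem:mixture} to the data $(s\xi_j,sc_j,p_j(s))$. By \eqref{eq:slope} and \eqref{eq:entKE}, we get
\[
\Ent(\mu(s))\le sA+o(s),\qquad E^*(\mu(s))\ge s(A-B)+o(s).
\]
If $\gamma$ is admissible, then $\Ent(\mu(s))-\gamma E^*(\mu(s))$ is bounded below. This gives $\gamma(A-B)\le A$.

It remains to remove the three assumptions. To achieve (1), write $y_j$ as a convex combination of vertices of the face on which $\xi_j$ is maximal. Divide the mass $p_j$ among these vertices, keeping the same $\xi_j$ and $c_j$ for each of them. This does not change $A$ or $B$.

To achieve (2), write $0=\sum q_vv$ as a convex combination of all the vertices, with $q_v>0$. Multiply the old masses by $1-\epsilon$, and add each vertex $v$ with mass $\epsilon q_v$, with $\xi=0$ and with $c=-C_0$. Here $C_0$ is fixed and so large that the maximum in the definition of $B$ is unchanged on $P$. Then $A$ and $B$ change by $O(\epsilon)$.

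Finally, (3) is achieved by an arbitrarily small perturbation of the $\xi_j$. The inequality $\gamma(A-B)\le A$ passes to the limit.
\end{proof}

We only need the case of two points. For $0<p<1$ and a bounded random variable $\lambda$ with quantile function $Q$, set
\[
\Phi_p(\lambda)=\min_{c\in\bR}\big(\bE(\lambda-c)_++pc\big)=\int_{1-p}^1Q(u)\,du.
\]
The minimum is attained at $c=Q(1-p)$. From now on, $Y$ denotes a random point of $P$ with law $\nu$.

\begin{cor}\label{cor:twopoint}
Let $y_1,y_2\in P$ and $0<p<1$ satisfy $py_1+(1-p)y_2=0$, and let $\xi_i\in N_P(y_i)$. Set
\[
A=p\langle\xi_1,y_1\rangle+(1-p)\langle\xi_2,y_2\rangle,\qquad B=\Phi_p(\langle\xi_1-\xi_2,Y\rangle).
\]
Then $\gamma(A-B)\le A$ for every admissible $\gamma$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:polytope} with $c_1=-c$ and $c_2=0$. Since $\bE\langle\xi_2,Y\rangle=0$, the quantity $B$ in that theorem equals $\bE(\langle\xi_1-\xi_2,Y\rangle-c)_++pc$. Now minimize over $c$.
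\end{proof}

\begin{expl}\label{ex:quadric}
For $X=\bP^1\times\bP^1$, the measure $\nu$ is uniform on $P=[-1,1]^2$ in suitable coordinates. Take $y_1=-y_2=(1,1)$, $p=\frac12$, $\xi_1=(1,1)$ and $\xi_2=0$. Then $A=1$ and $B=\frac13$, so $\dred(\bP^1\times\bP^1)\le\frac32$.
\end{expl}

\section{Upper bounds for the reduced threshold}\label{sec:bounds}

We now prove the inequality in Theorem \ref{main:two}, with a first consequence of equality.

\begin{thm}\label{thm:two}
We have $\dred(X)\le2$. If equality holds, then there is a nonzero rational $\xi\in\ft$ such that $(h_\xi)_*dV$ is the uniform measure on an interval.
\end{thm}

The proof rests on an inequality in one variable. It starts with the standard comparison of a log-concave density with an exponential one.

\begin{lem}\label{lem:onedim}
Let $U$ be a random variable with a log-concave density whose support is $[0,1]$, and let $p=\bE U$. Then
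\[
\Phi_p(U-p)\le\frac{p(1-p)}2,
\]
with equality if and only if $U$ is uniform.
\end{lem}

\begin{proof}
Let $f$ be the density of $U$. Let $U_0$ be the random variable on $[0,1]$ that has mean $p$ and a density of the form $f_0(x)=\alpha e^{\beta x}$.

Suppose that $f\ne f_0$. The two densities have the same mass and mean, so $f-f_0$ changes sign at least twice. Since $\log(f/f_0)$ is concave, there are $0<x_1<x_2<1$ such that $f>f_0$ on $(x_1,x_2)$, while $f<f_0$ on $(0,x_1)\cup(x_2,1)$. Consider
\[
F(c)=\bE(U_0-c)_+-\bE(U-c)_+.
\]
Both $F$ and $F'$ vanish at $0$ and $1$, and $F''=f_0-f$. So $F$ is positive on $(0,x_1]\cup[x_2,1)$, and it is concave on $[x_1,x_2]$. Hence $F>0$ on $(0,1)$. Evaluating at the $(1-p)$-quantile of $U_0$ gives $\Phi_p(U)<\Phi_p(U_0)$. As $\Phi_p(U-p)=\Phi_p(U)-p^2$, and likewise for $U_0$, it suffices to prove the lemma for $U_0$.

Let $Q$ be the quantile function of $U_0$ and let $q=1-p$. From $f_0'=\beta f_0$ we get $f_0(Q(u))=\alpha+\beta u$. Therefore
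\[
\rho(u):=Q'(u)=\frac1{\alpha+\beta u}
\]
is a convex probability density on $[0,1]$. Its mean is $1-\int_0^1Q=q$. The identity $\int_0^1(\alpha+\beta u)\rho(u)\,du=1$ then gives $\alpha+\beta q=1$. Set
\[
D=\int_0^qQ(u)\,du=\int_0^q(q-u)\rho(u)\,du=\int_q^1(u-q)\rho(u)\,du.
\]
Jensen's inequality, applied to the last two integrals, gives
\[
D\ge\frac{q^2}2\,\rho\Big(\frac q3\Big),\qquad D\ge\frac{p^2}2\,\rho\Big(\frac{2+q}3\Big).
\]
Both inequalities are strict unless $\beta=0$. Now $q=p\cdot\frac q3+q\cdot\frac{2+q}3$ and $1/\rho$ is affine, so
\[
1=\frac1{\rho(q)}=\frac p{\rho(q/3)}+\frac q{\rho((2+q)/3)}\ge\frac{pq^2+qp^2}{2D}=\frac{pq}{2D}.
\]
It follows that
\[
\Phi_p(U_0-p)=(p-D)-p^2=pq-D\le\frac{pq}2,
\]
with equality exactly when $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We use the classical construction of an affine diameter through an interior point. Let $s$ be the smallest positive number such that $-P\subseteq sP$. Then $-P$ meets a facet of $sP$. So there are a facet of $P$, with rational outer normal $\xi$, and a point $y_1$ on this facet such that $y_2:=-sy_1$ lies in $P$.

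Let $b=\langle\xi,y_1\rangle>0$ and $a=sb$. The maximum of $\xi$ on $P$ is $b$. Its minimum is at least $-a$ because $-P\subseteq sP$, and this value is attained at $y_2$. Hence
\[
U=\frac{\langle\xi,Y\rangle+a}{a+b}
\]
has a log-concave density with support $[0,1]$, and its mean is $p=\frac a{a+b}$. We also have $py_1+(1-p)y_2=0$.

Apply Corollary \ref{cor:twopoint} with $\xi_1=\xi$ and $\xi_2=0$. Then
\[
A=pb=(a+b)\,p(1-p),\qquad B=(a+b)\,\Phi_p(U-p).
\]
Lemma \ref{lem:onedim} gives $B\le A/2$, so
\[
\dred(X)\le\frac A{A-B}\le2.
\]
If $\dred(X)=2$, then $B=A/2$, and $U$ is uniform by the same lemma.
\end{proof}

We turn to the dependence on the rank. Recall that a probability density on $\bR^r$ is \emph{isotropic} if it has mean zero and its covariance matrix is the identity. We use the slicing theorem in its standard equivalent form for log-concave densities.

\begin{thm}[\cite{KL25}]\label{thm:slicing}
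There is an absolute constant $L$ such that $\sup f\le L^r$ for every isotropic log-concave probability density $f$ on $\bR^r$.
\end{thm}

\begin{thm}\label{thm:rank}
There is an absolute constant $C$ such that $\dred(X)\le1+C/\sqrt r$.
\end{thm}

\begin{proof}
Choose the Euclidean structure on $\ft^*$ for which $\nu$ is isotropic, and use it to identify $\ft$ with $\ft^*$. Let $y$ be a point of largest norm in $P_0=P\cap(-P)$, and let $R=|y|$. Then
\[
y\in N_{P_0}(y)=N_P(y)-N_P(-y),
\]
so $y=\xi_1-\xi_2$ with $\xi_1\in N_P(y)$ and $\xi_2\in N_P(-y)$. Apply Corollary \ref{cor:twopoint} to the points $\pm y$ with $p=\frac12$. We have
\[
A=\frac{R^2}2,\qquad B\le\bE\langle y,Y\rangle_+=\frac12\bE|\langle y,Y\rangle|\le\frac R2.
\]
Thus $\gamma(1-1/R)\le1$ for every admissible $\gamma$. Together with Theorem \ref{thm:two}, this gives
\begin{equation}\label{eq:radius}
\dred(X)-1\le\frac{\dred(X)}R\le\frac2R.
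\end{equation}

To bound $R$ from below, we use a familiar form of the Milman-Pajor estimate for the volume of a symmetric intersection \cite{MP00}. Let $f$ be the density of $\nu$. Let $f_2$ be the density of $(Y+Y')/2$, where $Y'$ is an independent copy of $Y$. Then $f_2$ is log-concave, with mean zero and covariance $\frac12\mathrm{Id}$. By Jensen's inequality and the fact that Gaussians maximize differential entropy for a given covariance,
\[
\log f_2(0)\ge\int f_2\log f_2\ge-\frac r2\log(\pi e).
\]
On the other hand, Theorem \ref{thm:slicing} gives
\[
f_2(0)=2^r\int f(x)f(-x)\,dx\le2^rL^{2r}\vol(P_0)\le2^rL^{2r}R^r\Big(\frac{2\pi e}r\Big)^{r/2}.
\]
Hence $R\ge\sqrt r/(\sqrt8\,\pi eL^2)$, and the theorem follows from \eqref{eq:radius}.
\end{proof}

\section{Products and the equality case}\label{sec:products}

We begin with the product formula.

\begin{thm}\label{thm:product}
Let $X_1,X_2$ be K\"ahler-Einstein Fano manifolds. Then
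\[
\dred(X_1\times X_2)\le\min\{\dred(X_1),\dred(X_2)\},
\]
and equality holds if $\Aut(X_2)$ is finite.
\end{thm}

The lower bound comes from a chain inequality for the energy. It is an analytic counterpart of the argument by restriction to fibers in \cite{Zhu20}.

\begin{lem}\label{lem:chain}
Let $\mu$ be a probability measure with smooth positive density on $X_1\times X_2$. Let $\mu_1$ be its marginal on $X_1$, and let $\mu^x$, for $x\in X_1$, be the conditional measures on $X_2$. Then
\[
E^*(\mu)\le E^*(\mu_1)+\int_{X_1}E^*(\mu^x)\,d\mu_1(x).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth K\"ahler potential on $X_1\times X_2$. For $x\in X_1$, put
\[
u_k(x)=\cD_k(\varphi(x,\cdot)),\qquad u(x)=E(\varphi(x,\cdot)).
\]
These functions are continuous. By Theorem \ref{thm:BB} and the remark following it, $u_k\to u$ uniformly.

Let $s_1,\dots,s_{N_1}$ and $t_1,\dots,t_{N_2}$ be orthonormal bases of the spaces of sections of $-kK_{X_1}$ and $-kK_{X_2}$. The products $s_at_b$ form an orthonormal basis on $X_1\times X_2$. Evaluate it at a configuration of the form $(x_i,z_{ij})$, with $1\le i\le N_1$ and $1\le j\le N_2$. The resulting matrix is the product of $(s_a(x_i))\otimes\mathrm{Id}$ and a block diagonal matrix with blocks $(t_b(z_{ij}))_{b,j}$. The norm of its determinant is therefore
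\[
|\det(s_a(x_i))|^{N_2}\prod_{i=1}^{N_1}|\det(t_b(z_{ij}))_{b,j}|.
\]
In the definition of $\cD_k(\varphi)$, restrict the supremum to these configurations, and maximize first over the $z_{ij}$ and then over the $x_i$. This gives $\cD_k(\varphi)\le\cD_k(u_k)$. In the limit we obtain $E(\varphi)\le E(\env(u))$. Since $\env(u)\le u$, it follows that
\begin{align*}
E(\varphi)-\int\varphi\,d\mu
&\le E(\env(u))-\int\env(u)\,d\mu_1+\int\Big(u(x)-\int\varphi(x,\cdot)\,d\mu^x\Big)d\mu_1(x)\\
&\le E^*(\mu_1)+\int E^*(\mu^x)\,d\mu_1(x).
\end{align*}
We conclude by taking the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We have $\Aut^0(X_1\times X_2)=\Aut^0(X_1)\times\Aut^0(X_2)$. So a measure on the product is balanced if and only if both of its marginals are.

If $\mu_1$ is balanced on $X_1$, then $\mu_1\otimes dV$ is balanced and has the same entropy. Its energy is at least $E^*(\mu_1)$, because pulling back a function from $X_1$ preserves $E$. Hence every number that is admissible for the product is admissible for $X_1$. The same holds for $X_2$, which proves the inequality.

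Now suppose that $\Aut(X_2)$ is finite, and let $\gamma$ be admissible for both factors. Let $\mu$ be balanced on the product. Then $\mu_1$ is balanced, and so is every $\mu^x$, since the condition on $X_2$ is empty. By Lemma \ref{lem:chain} and the chain rule for entropy,
\[
(\Ent-\gamma E^*)(\mu)\ge(\Ent-\gamma E^*)(\mu_1)+\int(\Ent-\gamma E^*)(\mu^x)\,d\mu_1(x).
\]
The right hand side is bounded below, so $\gamma$ is admissible for the product.
\end{proof}

For completeness we include a proof of the known value on the projective line.

\begin{lem}[cf.\ \cite{Aub79,ABS25}]\label{lem:line}
We have $\dred(\bP^1)=2$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:two}, we only need the lower bound. Identify $\bP^1$ with the unit sphere in $\bR^3$. The potential corresponding to $\mu=f\,dV$ is $2\int\log|\cdot-y|^2d\mu(y)$, so
\[
E^*(\mu)=-\iint\log|x-y|^2\,d\mu(x)\,d\mu(y)+\mathrm{const}.
\]
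Fix $0<\epsilon<1$ and let $B_x=\{y\mid\langle x,y\rangle\ge1-\epsilon\}$. A balanced measure has center of mass $0$, and this gives $\mu(B_x)\le1/(2-\epsilon)$ for all $x$.

We use Young's inequality $ft\le f\log^+f+e^t$ with $t=-(1-\epsilon)\log|x-y|^2$. The function $e^t$ is integrable in $y$, uniformly in $x$. Integrate over $y\in B_x$ against $dV$, and then over $x$ against $\mu$. Since the logarithmic kernel is bounded for $y\notin B_x$, we get
\[
(1-\epsilon)E^*(\mu)\le\int f(y)\log^+f(y)\,\mu(B_y)\,dV(y)+C_\epsilon\le\frac{\Ent(\mu)+1}{2-\epsilon}+C_\epsilon.
\]
Thus $(1-\epsilon)(2-\epsilon)$ is admissible for all small $\epsilon>0$.
\end{proof}

The last ingredient is a splitting statement.

\begin{lem}\label{lem:split}
Let $\xi\in\ft$ be nonzero and rational. If $(h_\xi)_*dV$ is uniform on an interval, then $X\cong\bP^1\times Z$, where $Z$ is a point or a Fano manifold.
\end{lem}

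\begin{proof}
We may assume that $n\ge2$. After rescaling, $\xi$ generates a faithful $\bC^*$-action. Let $Z$ and $Z'$ be the fixed components on which $h_\xi$ is maximal and minimal, respectively. At a small distance $t$ from the maximum, the density of $(h_\xi)_*dV$ is comparable to $t^{c-1}$, where $c$ is the codimension of $Z$. Hence $Z$ is a divisor, and so is $Z'$.

Let $N=\cO_X(Z)|_Z$ and $H=-K_X|_Z$. By the Duistermaat-Heckman formula \cite{DH82}, with $t$ measured in lattice units, the density near the maximum is proportional to $(H-tN)^{n-1}$. Since it is constant, we have $H^{n-1-j}\cdot N^j=0$ for $1\le j\le n-1$. The Hodge index theorem gives $N\equiv0$. Then $Z$ is Fano by adjunction, and consequently $N$ is trivial. The same argument applies to $Z'$.

The divisors $Z$ and $Z'$ are therefore nef, and $Z^2$, $Z'^2$ and $Z\cdot Z'$ are numerically zero. By the Hodge index theorem on $X$, their classes are proportional. By the basepoint-free theorem, they define a morphism $\pi\colon X\to\bP^1$ with connected fibers, and each of them is the support of a whole fiber.

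The $\bC^*$-action descends to $\bP^1$. It is nontrivial there, because the closure of a general orbit meets both $Z$ and $Z'$. Its two fixed points are $\pi(Z)$ and $\pi(Z')$, so the fixed locus in $X$ is $Z\sqcup Z'$. By the Bia\l ynicki-Birula decomposition \cite{Bia73}, the open sets $X\setminus Z'$ and $X\setminus Z$ are equivariantly isomorphic to the total spaces of the normal bundles of $Z$ and $Z'$. They are glued along the complements of the zero sections. Hence $X\cong\bP_Z(\cO_Z\oplus N)\cong\bP^1\times Z$.
\end{proof}

We can now complete the proof of Theorem \ref{main:two}.

\begin{thm}\label{thm:equality}
Let $X$ be a K\"ahler-Einstein Fano manifold with infinite automorphism group. Then $\dred(X)=2$ if and only if $X\cong\bP^1\times Z$, where $Z$ is a point or a Fano manifold with $\delta(Z)\ge2$.
\end{thm}

\begin{proof}
The case $n=1$ is Lemma \ref{lem:line}, so let $n\ge2$. A Fano manifold $Z$ with $\delta(Z)\ge2$ is K-stable. It is therefore K\"ahler-Einstein and has finite automorphism group. By Theorems \ref{thm:zhang} and \ref{thm:product} and Lemma \ref{lem:line},
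\[
\dred(\bP^1\times Z)=\min\{2,\delta(Z)\}=2.
\]

Conversely, suppose that $\dred(X)=2$. By Theorem \ref{thm:two} and Lemma \ref{lem:split}, we have $X\cong\bP^1\times Z$. The factors of a K-polystable product are K-polystable \cite{Zhu20}, so $Z$ is K\"ahler-Einstein by the Yau-Tian-Donaldson correspondence. Theorem \ref{thm:product} gives $\dred(Z)\ge2$.

If $\Aut(Z)$ were infinite, the same argument would give $Z\cong\bP^1\times Z_1$. Theorem \ref{thm:product} and Example \ref{ex:quadric} would then imply
\[
\dred(X)\le\dred(\bP^1\times\bP^1)\le\frac32,
\]
a contradiction. So $\Aut(Z)$ is finite, and $\delta(Z)=\dred(Z)\ge2$ by Theorem \ref{thm:zhang}.
\end{proof}

\begin{cor}\label{cor:threefolds}
Let $X$ be a K\"ahler-Einstein Fano manifold of dimension at most three with infinite automorphism group. Then $\dred(X)=2$ if and only if $X\cong\bP^1$ or $X\cong\bP^1\times S$ for a del Pezzo surface $S$ of degree one. If $S$ is a del Pezzo surface of degree $2$, $3$, $4$ or $5$, then $\dred(\bP^1\times S)=\delta(S)$.
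\end{cor}

\begin{proof}
We have $\delta(\bP^1)=1$. By \cite[Section 2]{ACC23}, a smooth del Pezzo surface of degree one has $\delta\in\{\frac{15}7,\frac{12}5\}$. All other smooth del Pezzo surfaces have $\delta<2$, and those of degree at most five have $\delta>1$. The first statement now follows from Theorem \ref{thm:equality}. The second follows from Theorems \ref{thm:zhang} and \ref{thm:product} and Lemma \ref{lem:line}.
\end{proof}

\end{document}
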